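\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\tr}{\mathop{\rm Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Large deviations for non-local equations.\\ A short proof by exponential barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
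Br\"andle and Chasseigne estimated the error made when a linear parabolic equation of L\'evy type is solved in a large ball instead of the whole space. We derive their estimate from the maximum principle and one explicit supersolution, with no limit Hamilton--Jacobi problem. A single argument covers variable coefficients, singular or asymmetric measures, and Hamiltonians with infinite values. At a fixed point, the remainder $o(R)$ in the exponent is improved to $O((\ln R)^2)$. The uniform version of the estimate needs some corrections: we prove it in corrected form and give counterexamples to the original formulation.
\end{abstract}

\begin{keyword}
Non-local diffusion \sep Large deviations \sep Maximum principle \sep L\'evy operators.
\MSC 47G20 \sep 60F10 \sep 35B50 \sep 49L25
\end{keyword}

\end{frontmatter}

\section{Introduction}

This note deals with the linear equation $\partial_t u=\Lop u$, where
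\begin{equation}\label{eq:0}
\Lop u=\tr\big(a(x)D^2u\big)+b(x)\cdot Du+\int_{\R^N}\Big\{u(x+y)-u(x)-(Du(x)\cdot y)\ind{|y|<1}\Big\}\dd\mu(y).
\end{equation}
Here $\mu$ is a L\'evy measure and the coefficients $a,b$ have limits $A,B$ at infinity. Given a continuous, positive and bounded initial datum $u_0$, let $u$ be the solution in $\R^N$, and let $u_R$ be the solution in the ball $B_R$ with zero exterior data. Br\"andle and Chasseigne \cite{BC} measure the error $u-u_R$ by means of the Hamiltonian
\begin{equation}\label{eq:H}
H(p)=Ap\cdot p+B\cdot p+\int_{\R^N}\Big(\e^{p\cdot y}-1-(p\cdot y)\ind{|y|<1}\Big)\dd\mu(y)
\end{equation}
and its Legendre transform $L(q)=\sup_p\{p\cdot q-H(p)\}$. Their main result \cite[Theorem~3.1]{BC} states that, for fixed $x$ and $t>0$, as $R\to\infty$,
\begin{equation}\label{eq:BC}
|u-u_R|(x,t)\leq\e^{-RI_\infty(x/R,t/R)+o(1)R},\qquad I_\infty(x,t)=\min_{|y|=1}tL\Big(\frac{x-y}{t}\Big).
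\end{equation}
It also asserts that the $o(1)$ is uniform for $|x|\leq R$ and $0\leq t\leq TR$. Our purpose is to obtain these estimates by a direct and elementary argument.

\medskip\noindent\textbf{Typical examples -}
The framework includes the convolution equation $\partial_tu=J*u-u$, and the tempered stable kernels $\e^{-|y|}|y|^{-N-\alpha}$ with $0<\alpha<2$. For the latter, $H$ is infinite outside a ball. This case has its own theory in \cite[Section~6]{BC}, but needs no separate treatment here.

\medskip\noindent\textbf{Existence and uniqueness of solutions -}
In \cite{BC}, existence, uniqueness and comparison of viscosity solutions are taken for granted. They enter the proof through the inequalities
\begin{equation}\label{eq:comp}
0\leq u-u_R\leq v_R\leq\|u_0\|_\infty,
\end{equation}
where $v_R$ solves the equation in $B_R$ with zero initial data and exterior data $\|u_0\|_\infty$. We keep this standing assumption and use it in the same way. The estimates themselves are proved for arbitrary subsolutions.

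\medskip\noindent\textbf{Large deviations -}
The proof in \cite{BC} follows the method used in \cite{BDR} for local equations and in \cite{BC1} for radial kernels. One rescales, takes a truncated logarithm, and passes to half-relaxed limits. The limit is identified through a comparison theorem for a Hamilton--Jacobi problem with relaxed boundary conditions, and then computed by the Lax--Oleinik formula. For times of order $R$, there is also a probabilistic theory of upper bounds on path space which allows discontinuous limit coefficients \cite{DEW}.

We use older ideas. Bounding by an exponential and optimizing its slope is the method of Cram\'er and Chernoff. Combining it with a finite covering is the standard proof of the upper bound in Cram\'er's theorem in $\R^N$ \cite[Section~2.2]{DZ}. Exponential moments also give the tails of L\'evy processes \cite[Section~26]{Sato} and the localization errors of order $\e^{-cR}$ known in mathematical finance \cite{CV,MPS}.

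These ideas alone do not give \eqref{eq:BC} for times of order $R$. An exponential feels the values of $a$ and $b$ everywhere, while the rate involves only $A$ and $B$. The additional ingredient is to replace $\e^{p\cdot x}$ by
\[
\min\big\{\e^{p\cdot x}+k,\ \kappa\,\e^{p\cdot x}\big\}
\]
for suitable constants $k$ and $\kappa$. Adding a constant to a Lyapunov function and taking a minimum of supersolutions are both classical devices. Together they remove the influence of the coefficients on a compact set, at the price of the factor $\kappa$.

\medskip\noindent\textbf{Notations -}
We write $B_R=\{|x|<R\}$ and $H^+=\max\{H,0\}$, and use the operator norm for matrices. The letters $c,C$ denote positive constants independent of $R,x,t$. Statements and numbers quoted from \cite{BC} are those of its arXiv version.

\medskip\noindent\textbf{Main results -}
Theorem~\ref{thm:main}\,(i) is estimate \eqref{eq:BC} for fixed $(x,t)$, with the same $I_\infty$, under weaker hypotheses and with a smaller remainder. Theorem~\ref{thm:main}\,(ii) is the uniform estimate. The uniformity assertion of \cite{BC} is false as printed, and our statement differs from it in two ways.
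\begin{enumerate}
\item \textit{Non-symmetric Hamiltonians:} the rate function is
\begin{equation}\label{eq:I}
I(x,t)=\min_{|y|=1}tL_+\Big(\frac{y-x}{t}\Big),\qquad L_+(q)=\sup_{p\in\R^N}\big\{p\cdot q-H^+(p)\big\}.
\end{equation}
If $H$ is even, then $H\geq H(0)=0$ by convexity, and $I=I_\infty$. In general both the change of sign and the positive part are needed (Section~\ref{sub:drift}), and $I$ is the optimal rate (Section~\ref{sub:opt}).
\item \textit{Very small times:} there is a factor $(\ln(\e+1/t))^{N-1}$. It equals $1$ if $N=1$, and is absorbed in $\e^{o(1)R}$ whenever $t\geq\exp(-\e^{o(R)})$. Without it the estimate can fail at times of the form $\exp(-\e^{CR})$, even for a radial kernel (Section~\ref{sub:small}).
\end{enumerate}

\noindent\textbf{Organization -}
Section~\ref{sect:prelim} contains two elementary lemmas, and the main theorem is proved in Section~\ref{sect:theo}. Sections~\ref{sect:compact}, \ref{sect:inter} and~\ref{sect:crit} deduce the explicit rates for the three classes of kernels of \cite{BC}. Section~\ref{sect:comments} contains the lower bound and the counterexamples. It is the only place where probability is used, and the upper bounds do not depend on it.

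\section{Preliminaries}\label{sect:prelim}

Two assumptions are in force throughout.

\medskip\noindent\textbf{Hypothesis 1.} The measure $\mu$ satisfies $\int\min\{1,|y|^2\}\dd\mu(y)<\infty$, and its support contains a ball $B_{\rho_0}$.

\medskip\noindent\textbf{Hypothesis 2.} The matrix $a(x)\geq0$ and the vector $b(x)$ are continuous, and tend to $A$ and $B$ as $|x|\to\infty$.

\medskip
In \cite[Theorem~3.1]{BC} it is also assumed that $\mu$ has a $\mathrm{C}^1$ density $J$ and that
\begin{equation}\label{eq:moments}
\int_{\{|y|\geq1\}}\e^{\beta|y|}\dd\mu(y)<\infty
\end{equation}
for every $\beta>0$. Theorem~\ref{thm:main} requires neither condition.

We set $\Delta(x)=\|a(x)-A\|+|b(x)-B|$. A pair $(r,\omega)$ with $r\geq0$ and $\omega>0$ is called \textit{admissible} if $\Delta(x)\leq\omega$ for $|x|\geq r$. By Hypothesis~2, every $\omega>0$ belongs to an admissible pair, and we may fix $\omega_0$ such that $(0,\omega_0)$ is admissible.

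\subsection{Viscosity solutions and barriers}

Let $v$ be the upper semicontinuous envelope of $v_R/\|u_0\|_\infty$. We use only three facts about it: $v\leq1$; $v(\cdot,0)\leq0$ in $B_R$; and, for smooth $\phi$ such that the integral in $\Lop\phi$ converges,
\begin{equation}\label{eq:sub}
\partial_t\phi\leq\Lop\phi\quad\text{at any global maximum point of $v-\phi$ lying in }B_R\times(0,\infty).
\end{equation}
The definition of subsolution in \cite{BC} keeps $v$ instead of $\phi$ in the integral away from $y=0$. It implies \eqref{eq:sub}, because at a maximum point the increments of $v$ are at most those of $\phi$.

\begin{definition}
A continuous function $W:\R^N\times[0,\infty)\to[0,\infty)$ is a \textit{barrier} if, for each point $(x,t)$, there is a smooth function $\Phi\geq W$ such that $\Phi=W$ and $\partial_t\Phi\geq\Lop\Phi$ at $(x,t)$, the integral in $\Lop\Phi$ being convergent.
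\end{definition}

By linearity, a finite sum of positive multiples of barriers is a barrier.

\begin{lem}\label{lem:max}
If $W$ is a barrier and $W\geq1$ for $|x|\geq R$, $t\geq0$, then $v\leq W$.
\end{lem}

\begin{proof}
Otherwise $v-W-\eta t$ is positive somewhere, for some $\eta>0$. This function is upper semicontinuous, and it is nonpositive if $|x|\geq R$, if $t=0$ or if $t\geq1/\eta$. So it has a global maximum at a point of $B_R\times(0,\infty)$. Take the function $\Phi$ associated with this point. Then $v-\Phi-\eta t$ has a global maximum there too, and \eqref{eq:sub} gives $\partial_t\Phi+\eta\leq\Lop\Phi$ at that point, a contradiction.
\end{proof}

\subsection{Hamiltonians}

The integrand in \eqref{eq:H} is nonnegative for $|y|<1$ and at least $-1$ for $|y|\geq1$. Hence $H:\R^N\to(-\infty,+\infty]$ is lower semicontinuous, by Fatou's lemma. We need to know that the optimal slope in $L_+(q)$ grows at most logarithmically.

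\begin{lem}\label{lem:H}
There is $C_0\geq1$ such that $H\geq-C_0$ and, whenever $|q|\leq Q$,
\[
L_+(q)=\max\big\{p\cdot q-H^+(p):\ |p|\leq C_0\ln(\e+Q)\big\}.
\]
In particular $L\leq L_++C_0$, and $L_+$ is Lipschitz on $\{|q|\leq Q\}$ with constant $C_0\ln(\e+Q)$.
\end{lem}

\begin{proof}
Let $\sigma=\min\{\rho_0,1\}/4$. The function $\nu\mapsto\mu(\{|y|<1,\ \nu\cdot y>2\sigma\})$ is positive on the unit sphere by Hypothesis~1. It is lower semicontinuous, so it is bounded below by some $c>0$. Therefore
\[
H(p)\geq c\big(\e^{2\sigma|p|}-1-2\sigma|p|\big)-|B||p|-\mu(\{|y|\geq1\}).
\]
Thus $H$ is bounded below, and $H(p)>|p|\e^{\sigma|p|}$ for large $|p|$. If $C_0$ is large and $|p|>C_0\ln(\e+Q)$, it follows that $p\cdot q-H^+(p)<0$. Since $p=0$ gives the value $0$, such $p$ can be discarded. The supremum over the remaining compact ball is attained by semicontinuity.
\end{proof}

\section{Theoretical behaviour}\label{sect:theo}

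Recall that $I_\infty$ and $I$ are defined in \eqref{eq:BC} and \eqref{eq:I}, and that they coincide when $H$ is even.

\begin{theorem}\label{thm:main}
Under Hypotheses 1 and 2, the following estimates hold as $R\to\infty$.

\noindent{\rm(i)} For fixed $x\in\R^N$ and $t>0$,
\[
|u-u_R|(x,t)\leq\e^{-RI_\infty(x/R,t/R)+O((\ln R)^2)}.
\]
{\rm(ii)} For every $T>0$, uniformly in $|x|\leq R$ and $0<t\leq TR$,
\[
|u-u_R|(x,t)\leq\big(\ln(\e+1/t)\big)^{N-1}\,\e^{-RI(x/R,t/R)+o(1)R}.
\]
\end{theorem}

We first build one barrier for each slope $p$, and then add finitely many of them.

\subsection{An exponential barrier}

\begin{lem}\label{lem:barrier}
Let $(r,\omega)$ be admissible, let $M\geq1$, and set $\kappa=1+(\omega_0/\omega)\e^{2rM}$. For every $p$ with $|p|\leq M$ and $H(p)<\infty$, there is a barrier $w_p$ such that
\[
\e^{p\cdot x}\leq w_p(x,t)\leq\kappa\,\e^{p\cdot x+tH^+(p)+\omega M^2t}.
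\]
\end{lem}

\begin{proof}
Put $\lambda=H^+(p)+\omega M^2$ and $k=(\omega_0/\omega)\e^{rM}$, and define
\[
w_p=\e^{\lambda t}\min\{\psi_1,\psi_2\},\qquad\psi_1=\e^{p\cdot x}+k,\qquad\psi_2=\kappa\,\e^{p\cdot x}.
\]
The two bounds are clear. To see that $w_p$ is a barrier, we compute
\begin{equation}\label{eq:exp}
\begin{aligned}
\Lop\e^{p\cdot x}&=\big(H(p)+(a(x)-A)p\cdot p+(b(x)-B)\cdot p\big)\e^{p\cdot x}\\
&\leq\big(H^+(p)+M^2\Delta(x)\big)\e^{p\cdot x}.
\end{aligned}
\end{equation}
The product $\Delta(x)\e^{p\cdot x}$ is at most $\omega\e^{p\cdot x}$ if $|x|\geq r$, and at most $\omega_0\e^{rM}=\omega k$ if $|x|<r$. In both cases it is at most $\omega\psi_1$. Since $\Lop k=0$ and $H^+\geq0$, we get $\Lop\psi_1\leq\lambda\psi_1$ everywhere. So $\Phi=\e^{\lambda t}\psi_1$ serves at the points where $\psi_1\leq\psi_2$.

At a point where $\psi_2<\psi_1$ we have $p\cdot x<-rM$, hence $|x|>r$. There \eqref{eq:exp} gives $\Lop\psi_2\leq\lambda\psi_2$, and we take $\Phi=\e^{\lambda t}\psi_2$.
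\end{proof}

\subsection{An estimate for fixed $R$}

\begin{proposition}\label{prop:key}
Let $r,\omega,M,\kappa$ be as in Lemma~\ref{lem:barrier}. For $R\geq1$, $x_0\in B_R$ and $t_0>0$, set
\[
m=\min_{|y|=R}\ \max_{|p|\leq M}\big\{p\cdot(y-x_0)-t_0H^+(p)\big\}.
\]
Then, with a constant $C_N$ depending only on $N$,
\begin{equation}\label{eq:key}
v(x_0,t_0)\leq C_N\,\kappa\,(RM)^{N-1}\,\e^{-m+\omega M^2t_0}.
\end{equation}
\end{proposition}

\begin{proof}
Since $v\leq1$ and we may take $C_N\geq\e$, we can assume that $m\geq1$. Let $F$ be a maximal $1/M$-separated subset of $\partial B_R$. Every point of the sphere is within $1/M$ of $F$. The balls of radius $1/(2M)$ centred on $F$ are disjoint and lie in a shell of width $1/M$, so $\#F\leq C_N'(RM)^{N-1}$.

For each $y\in F$ choose $p_y$ with $|p_y|\leq M$ and $p_y\cdot(y-x_0)\geq m+t_0H^+(p_y)$. In particular $H(p_y)<\infty$. Consider the barrier
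\[
W=\sum_{y\in F}\e^{1-m-p_y\cdot x_0-t_0H^+(p_y)}\,w_{p_y}.
\]
If $|x|\geq R$, write $x-x_0=\tau(z-x_0)$ with $|z|=R$ and $\tau\geq1$, and pick $y\in F$ with $|z-y|\leq1/M$. Then
\[
p_y\cdot(z-x_0)\geq m-1+t_0H^+(p_y).
\]
The right-hand side is nonnegative and $\tau\geq1$, so the same inequality holds with $x$ in place of $z$. As $w_{p_y}\geq\e^{p_y\cdot x}$, the term of $W(x,t)$ indexed by $y$ is at least $1$. Lemma~\ref{lem:max} and the upper bound on $w_p$ now give
\[
v(x_0,t_0)\leq W(x_0,t_0)\leq\#F\cdot\kappa\,\e^{1-m+\omega M^2t_0}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $|x|=R$, then $I(x/R,t/R)=0$ and \eqref{eq:comp} suffices. Let $|x|<R$, and apply Proposition~\ref{prop:key} at $(x,t)$ with $M=C_0\ln(\e+2R/t)$. Since $|y-x|\leq2R$ for $|y|=R$, Lemma~\ref{lem:H} shows that $m=RI(x/R,t/R)$. By \eqref{eq:comp}, for every admissible pair $(r,\omega)$,
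\begin{equation}\label{eq:all}
|u-u_R|(x,t)\leq C\,\kappa\,(RM)^{N-1}\,\e^{\omega M^2t}\,\e^{-RI(x/R,t/R)}.
\end{equation}

(i) Take the pair $(0,\omega_0)$, so that $\kappa=2$. For fixed $t$ we have $M=O(\ln R)$, and the factor in front of $\e^{-RI}$ is $\e^{O((\ln R)^2)}$. To pass from $I$ to $I_\infty$, change $y$ into $-y$ and use Lemma~\ref{lem:H}:
\[
RI_\infty(x/R,t/R)=\min_{|y|=R}tL\Big(\frac{y+x}{t}\Big)\leq RI(x/R,t/R)+2M|x|+C_0t.
\]
The last two terms are $O(\ln R)$, which proves (i).

(ii) We have $M^2t=Rf(t/R)$, where $f(\tau)=C_0^2\,\tau(\ln(\e+2/\tau))^2$ is bounded on $(0,T]$ and tends to $0$ as $\tau\to0$. Given $\eps>0$, choose $\tau_0\in(0,T)$ such that $\omega_0f\leq\eps$ on $(0,\tau_0]$.

\textsc{Case 1:} $t/R\leq\tau_0$. We take the pair $(0,\omega_0)$, so that $\kappa=2$.

\textsc{Case 2:} $\tau_0<t/R\leq T$. We take a fixed admissible pair with $\omega\sup_{(0,T]}f\leq\eps$. Here $M\leq C_0\ln(\e+2/\tau_0)$.

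In both cases $\omega M^2t\leq\eps R$, and $\kappa$ is bounded independently of $R,x,t$. Moreover $M\leq2C_0\ln(\e+2R)\ln(\e+1/t)$. Hence the factor in front of $\e^{-RI}$ in \eqref{eq:all} is at most $(\ln(\e+1/t))^{N-1}\e^{2\eps R}$ once $R$ exceeds a threshold independent of $x$ and $t$. This proves (ii).\qed

\subsection{Towards explicit rates}

Explicit rates follow from Proposition~\ref{prop:key} without any study of the Lagrangian. In this subsection and the next three sections, $\theta\in(0,1)$ is fixed, and limits are taken as both $R$ and $R/t$ tend to infinity. This covers all times $t=o(R)$. The corresponding statements of \cite{BC} are written for $t\leq TR$, but on that range the error need not even tend to zero (Section~\ref{sub:drift}). We put
\[
E_R(t)=\sup_{|x|\leq\theta R}|u-u_R|(x,t),\qquad\Lambda=\ln\frac{(1-\theta)R}{t},
\]
\[
h(s)=(1+s)^2\Big(1+\int_{\{|y|<1\}}|y|^2\e^{s|y|}\dd\mu(y)\Big)+\int_{\{|y|\geq1\}}\e^{s|y|}\dd\mu(y).
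\]

\begin{corollary}\label{cor:radial}
If $s=s(R,t)$ is bounded below by a positive constant and $t\,h(s)=o(sR)$, then $E_R(t)\leq\e^{-(1-\theta)Rs(1+o(1))}$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:key} with $M=1+s$ and the pair $(0,\omega_0)$. Since $\e^z-1-z\leq z^2\e^{|z|}$, we have $H^+(p)+\omega_0M^2\leq Ch(s)$ for $|p|=s$. Bounding $m$ from below with $p=s(y-x)/|y-x|$, we obtain
\[
E_R(t)\leq C\big(R(1+s)\big)^{N-1}\e^{-(1-\theta)Rs+Ct\,h(s)}.
\]
The result follows because $\ln(R(1+s))=o(sR)$.
\end{proof}

\section{Compactly supported kernels}\label{sect:compact}

For bounded times, the next result gives the $R\ln R$ rate of \cite[Theorem~4.2]{BC}.

\begin{theorem}
If $\mu$ is supported in $\overline{B}_\rho$, then $E_R(t)\leq\e^{-\frac{1-\theta}{\rho}R\Lambda(1+o(1))}$.
\end{theorem}

\begin{proof}
Here $h(s)\leq C(1+s)^2\e^{\rho s}$. For $s=(\Lambda-2\ln\Lambda)/\rho$ we get $t\,h(s)\leq Ct\,\e^\Lambda\leq CR$. Since $s\to\infty$, Corollary~\ref{cor:radial} applies.
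\end{proof}

\section{Intermediate kernels}\label{sect:inter}

Suppose that $\mu$ has a density satisfying $J(y)\leq\e^{-g(|y|)}$ for $|y|\geq1$, where $g:[1,\infty)\to\R$ is continuous and $g(z)/z\to\infty$ as $z\to\infty$. The function $\K(s)=\sup_{z\geq1}\{sz-g(z)\}$ is finite, convex and strictly increasing.

\begin{theorem}
Under these assumptions, $E_R(t)\leq\e^{-(1-\theta)R\,\K^{-1}(\Lambda)(1+o(1))}$.
\end{theorem}

\begin{proof}
For $|y|\geq1$ we have $\e^{s|y|}J(y)\leq\e^{\K(s+1)}\e^{-|y|}$. The first term of $h(s)$ is at most $C\e^{2s}$, and $2s\leq\K(s+1)+g(2)$. Hence $h(s)\leq C\e^{\K(s+1)}$. For $s=\K^{-1}(\Lambda)-1$ we get $t\,h(s)\leq CR$. Since $s\to\infty$, Corollary~\ref{cor:radial} applies.
\end{proof}

Taking for $\e^{-g(|y|)}$ the radial majorant $J_*$ of \cite[Theorem~5.8]{BC}, we recover the rate stated there, because $\K$ is at most the Legendre transform of $-\ln J_*$. The convexity and angle conditions of that theorem are not needed.

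\section{Critical kernels}\label{sect:crit}

For exponential tails we obtain the rate of \cite[Theorem~6.7]{BC}.

\begin{theorem}
Let $0<\beta_0<\infty$. If \eqref{eq:moments} holds for all $\beta<\beta_0$, then $E_R(t)\leq\e^{-(1-\theta)\beta_0R+o(R)}$.
\end{theorem}

\begin{proof}
For fixed $s\in(0,\beta_0)$ the number $h(s)$ is finite, so $t\,h(s)=o(R)$. Apply Corollary~\ref{cor:radial} and let $s$ tend to $\beta_0$.
\end{proof}

\section{Further results and comments}\label{sect:comments}

This section explains the form of Theorem~\ref{thm:main}\,(ii). We take constant coefficients and $u_0\equiv1$, and assume \eqref{eq:moments} for all $\beta$. Let $(Y_t)$ be the L\'evy process with generator $\Lop$, so that $\mathbb{E}\,\e^{p\cdot Y_t}=\e^{tH(p)}$. Then $u\equiv1$, and $u_R(x,t)$ is the probability that $x+Y$ stays in $B_R$ up to time $t$. In particular,
\begin{equation}\label{eq:lower}
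(u-u_R)(x,t)\geq\Prob(|x+Y_s|>R)\qquad\text{for }0\leq s\leq t.
\end{equation}

\subsection{Optimality of the rate}\label{sub:opt}

\begin{proposition}
For $|x|<1$ and $t>0$,
\[
\lim_{R\to\infty}\frac1R\ln(u-u_R)(Rx,Rt)=-I(x,t).
\]
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}\,(ii). For the lower bound, note that $p\cdot z-sH(p)$ is continuous, concave in $p$, and affine in $s$ on the compact interval $[0,t]$. The minimax theorem \cite{Sion} therefore gives, for $z\neq0$,
\begin{equation}\label{eq:minimax}
tL_+(z/t)=\sup_p\min_{0\leq s\leq t}\{p\cdot z-sH(p)\}=\inf_{0<s\leq t}sL(z/s).
\end{equation}
Cram\'er's theorem \cite[Theorem~2.2.30]{DZ} states that $\liminf_n n^{-1}\ln\Prob(Y_n/n\in G)\geq-\inf_GL$ for every open set $G$. Fix $s\in(0,t]$ and $|y|>1$. Take $n=\lfloor Rs\rfloor$, and let $G$ be a small ball around $(y-x)/s$. For large $R$, the event $Y_n/n\in G$ implies $|Rx+Y_n|>R$. By \eqref{eq:lower}, the lower limit in the statement is at least $-sL((y-x)/s)$. Since $L$ is continuous, this remains true for $|y|=1$, and \eqref{eq:minimax} concludes the proof.
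\end{proof}

\subsection{Non-symmetric Hamiltonians in one space dimension}\label{sub:drift}

Take $N=1$, $a=b=1$, and any even kernel satisfying the hypotheses of \cite{BC}. The law of large numbers gives $Y_R/R\to1$ in probability, so \eqref{eq:lower} yields
\[
(u-u_R)(R/2,R)\longrightarrow1.
\]
A nonnegative rate function for which the uniform estimate holds must therefore vanish at $(x,t)=(1/2,1)$.

Here $H(p)=p+O(p^2)$ near $0$. Hence $L(q)>0$ for $q\neq1$, and $L_+(q)>0$ for $q\notin[0,1]$. For $y=\pm1$, the quotient $(x-y)/t$ takes the values $-1/2$ and $3/2$. Thus $I_\infty(1/2,1)>0$, and \eqref{eq:BC} is not uniform. The value stays positive if one only changes $x-y$ into $y-x$, or only changes $L$ into $L_+$. By \eqref{eq:minimax}, the role of $L_+$ is to allow the exit to occur before time $t$.

\subsection{Very small times}\label{sub:small}

Take $N=2$, $a=b=0$, and the $\mathrm{C}^1$ probability density $J(y)=\frac3\pi\max\{1-|y|^2,0\}^2$. All the hypotheses of \cite[Theorem~3.1]{BC} hold, and $I=I_\infty$.

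\begin{proposition}
For this kernel there are sequences $R\to\infty$ and $t\to0$, with $\ln\ln(1/t)=O(R)$, along which
\[
(u-u_R)(0,t)\geq\e^{-RI_\infty(0,t/R)+R}.
\]
\end{proposition}

\begin{proof}
Let $n$ be a large integer and let $\gamma\geq1$ be a constant to be chosen. Set
\[
\delta=\e^{-\gamma n},\qquad R=n(1-\delta),\qquad t=n\,\delta^{-7/2}\e^{-1/\delta}\leq1.
\]
The constants $c,C$ below do not depend on $n$ or $\gamma$. For a unit vector $\nu$, the law of $\nu\cdot y$ under $\mu$ has density proportional to $(1-z^2)^{5/2}$ on $(-1,1)$. It follows that the cap $S_\nu=\{y\in B_1:\nu\cdot y>1-\delta\}$ has mass at least $c\,\delta^{7/2}$, and that $H(p)\leq C\delta^{7/2}\e^{1/\delta}$ for $|p|=1/\delta$. Using such slopes in the definition of $L$, we find
\[
RI_\infty(0,t/R)\geq R/\delta-Ct\,\delta^{7/2}\e^{1/\delta}\geq n/\delta-Cn.
\]

The process $Y$ jumps at rate $1$, with jump law $\mu$. If it makes exactly $n$ jumps before time $t$, all belonging to $S_\nu$, then $|Y_t|>R$. Since $n!\leq n^n$, this event has probability
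\[
\e^{-t}\,\frac{(t\,\mu(S_\nu))^n}{n!}\geq\e^{-n/\delta-Cn}.
\]
There are at least $c\,\delta^{-1/2}$ pairwise disjoint caps, and they give disjoint events. By \eqref{eq:lower},
\[
(u-u_R)(0,t)\,\e^{RI_\infty(0,t/R)}\geq\delta^{-1/2}\e^{-Cn}=\e^{(\gamma/2-C)n}.
\]
For $\gamma=2C+2$ this is at least $\e^R$. Finally, $\ln\ln(1/t)\leq\gamma n=O(R)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDR} G.~Barles, Ch.~Daher, M.~Romano, Convergence of numerical schemes for parabolic equations arising in finance theory, Math. Models Methods Appl. Sci. 5 (1995) 125--143.

\bibitem{BC1} C.~Br\"andle, E.~Chasseigne, Large deviations estimates for some non-local equations I. Fast decaying kernels and explicit bounds, arXiv:0811.4486.

\bibitem{BC} C.~Br\"andle, E.~Chasseigne, Large deviations estimates for some non-local equations. General bounds and applications, arXiv:0909.1467. Journal version: Trans. Amer. Math. Soc. 365 (2013) 3437--3476.

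\bibitem{CV} R.~Cont, E.~Voltchkova, A finite difference scheme for option pricing in jump diffusion and exponential L\'evy models, SIAM J. Numer. Anal. 43 (2005) 1596--1626.

\bibitem{DZ} A.~Dembo, O.~Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, New York, 1998.

\bibitem{DEW} P.~Dupuis, R.~S.~Ellis, A.~Weiss, Large deviations for Markov processes with discontinuous statistics, I: General upper bounds, Ann. Probab. 19 (1991) 1280--1297.

\bibitem{MPS} A.-M.~Matache, T.~von Petersdorff, C.~Schwab, Fast deterministic pricing of options on L\'evy driven assets, M2AN Math. Model. Numer. Anal. 38 (2004) 37--71.

\bibitem{Sato} K.~Sato, L\'evy Processes and Infinitely Divisible Distributions, Cambridge University Press, Cambridge, 1999.

\bibitem{Sion} M.~Sion, On general minimax theorems, Pacific J. Math. 8 (1958) 171--176.

\end{thebibliography}

\end{document}
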